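\documentclass{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{Odd-dimensional squeezed spheres and\\
Billera--Lee polytopes are dual Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture that goes back to {\sc Barnette} asserts that every simple
polytope of dimension $d\ge4$ has a Hamiltonian circuit. {\sc Hebble} and
{\sc Lee} \cite{HL} found such circuits in the dual graphs of {\sc Kalai}'s
squeezed $3$-spheres, which {\sc Pfeifle} \cite{Pf} proved to be polytopal.
We construct Hamiltonian circuits in the dual graphs of {\em all} squeezed
spheres of odd dimension $d-1\ge3$, and of the {\sc Billera--Lee} polytopes
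of {\em every} dimension $d\ge3$.

It follows that every $f$-vector of a simple $d$-polytope, $d\ge3$, belongs to
a simple polytope with a Hamiltonian graph.
\end{abstract}

\section{Introduction}
Can one list the facets of a simplicial sphere in cyclic order so that
consecutive ones share a ridge? If so, we call the sphere {\bf dual
Hamiltonian}. For the boundary of a simplicial polytope, this means that the
polar simple polytope has a Hamiltonian graph. {\sc Tutte}'s counterexample to
{\sc Tait}'s conjecture shows that a simple $3$-polytope need not have one.
{\sc Barnette} conjectured that every simple $4$-polytope does
(see~\cite{Gr}), and the same question is open in each dimension $d\ge4$;
see \cite{BP,PV} for recent accounts.

Such graphs are $d$-regular and $d$-connected, but by the examples of
{\sc Meredith} \cite{Me} this does not suffice. Positive results therefore
exploit the way in which the polytope is built. The classical case is that of
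prisms over simple $3$-polytopes \cite{RB,Pa}.

We consider the polytopes from the proof of the $g$-theorem.
{\sc Billera} and {\sc Lee} \cite{BL} constructed a simplicial $d$-polytope
for every M-sequence $(g_0,\dots,g_{\lfloor d/2\rfloor})$. By {\sc Stanley}'s
half of the theorem \cite{St}, these polytopes attain all $f$-vectors of
simplicial $d$-polytopes. The boundary complex of each of them bounds a
$d$-ball made of facets of a cyclic $(d+1)$-polytope. {\sc Kalai} \cite{Ka}
enlarged this class of balls to the {\bf squeezed $d$-balls}, whose boundaries
are the {\bf squeezed $(d-1)$-spheres}. For $d\ge5$, these far outnumber the
simplicial $d$-polytopes.

The facets of a squeezed $d$-ball consist of $d/2$ pairs of consecutive
integers and a common apex if $d$ is even, and of $(d+1)/2$ such pairs if $d$
is odd. We call the ball and its boundary {\bf special} if $d$ is even, or if
$d$ is odd and all facets contain the pair $\{1,2\}$; compare {\sc Murai}
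\cite{Mu}. The balls of {\sc Billera} and {\sc Lee} are special in every
dimension \cite{BL,Ka}.

{\sc Hebble} and {\sc Lee} \cite{HL} proved that squeezed spheres of dimension
two and three are dual Hamiltonian. {\sc Pfeifle} \cite{Pf} showed that the
squeezed $3$-spheres are polytopal, and gave a shorter proof of their dual
Hamiltonicity by tracing a circuit through a planar picture of the facets.
Our main result has no bound on the dimension.

\begin{thm}\label{thm.main}
For every $d\ge3$, every special squeezed $(d-1)$-sphere is dual Hamiltonian.
This includes all squeezed spheres of odd dimension at least $3$, and the
boundaries of all {\sc Billera--Lee} polytopes of dimension at least $3$.
\end{thm}

\begin{cor}
For every simple polytope of dimension $d\ge3$, there is a simple $d$-polytope
with the same $f$-vector whose graph is Hamiltonian.
\end{cor}

Thus face numbers alone can never certify a counterexample to
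{\sc Barnette}'s conjecture. Theorem~\ref{thm.main} is a partial result: we do
not settle the conjecture in any dimension, and our method does not reach the
even-dimensional squeezed spheres that are not special
(see Remark~\ref{rem.limit}).

The proof raises the dimension by two at a time. The dual graph of the smaller
sphere reappears, up to some edges, in that of the larger one, and the
remaining vertices are stacked in towers above it. Running up one tower and
down the next is the familiar device of reflected Gray codes, and the circuit
in \cite{Pf} also winds back and forth through its picture. Here the towers
have different heights, and the total number of them can have either parity.
The main point is that {\em any} Hamiltonian circuit downstairs, provided it
uses only five types of edges, tells us how to pair them up.

\medskip
Section~\ref{sec.facts} describes how the sets in {\sc Kalai}'s construction
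meet. Section~\ref{sec.lift} introduces the towers and carries out the
induction step. Section~\ref{sec.start} starts the induction and completes the
proof.

\section{Some facts on unions of pairs}\label{sec.facts}

For $k\ge1$, let $\Lambda_k=\{a\in\Z^k:a_1\le\dots\le a_k\}$, ordered
componentwise, and put
\[
  F(a)=\bigcup_{i=1}^k\{a_i+2i-1,\;a_i+2i\}\qquad\text{for }a\in\Lambda_k .
\]
A {\bf block} of a finite set of integers is a maximal interval contained in
it. The map $F$ is a bijection from $\Lambda_k$ to the $2k$-subsets of $\Z$
whose blocks all have even size, as in {\sc Gale}'s evenness criterion. We make
$\Lambda_k$ into a graph by setting $a\sim b$ if $|F(a)\cap F(b)|=2k-1$.

\begin{lem}\label{lem.pairs}
\begin{enumerate}
\item[(a)] Every $(2k-1)$-subset of $F(a)$ lies in exactly one other set
$F(b)$.
\item[(b)] For $a,b\in\Lambda_k$ we have $a\sim b$ if and only if, possibly
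after exchanging $a$ and $b$, there are $p\le q$ with $a_p=\dots=a_q$ and
$b=a+e_p+\dots+e_q$. In particular, neighbors are comparable.
\item[(c)] If $a,b,b',a'$ is an induced $4$-cycle, then $F(a)\cap F(b)$ and
$F(a')\cap F(b')$ have exactly $2k-2$ elements in common.
\end{enumerate}
\end{lem}

\begin{proof}
A $(2k-1)$-subset $R$ of $F(a)$ has exactly one odd block
$\{i+1,\dots,j\}$. The only ways to make all blocks even by adding an element
are $R\cup\{i\}$ and $R\cup\{j+1\}$. This proves (a).

In $R\cup\{i\}$, the interval $\{i,\dots,j\}$ is a final segment of a block and
has even size. So it is the union of the pairs numbered $p,\dots,q$, say, and
the corresponding coordinates are equal. Moving these pairs one step to the
right gives $R\cup\{j+1\}$. Conversely, any move as in (b) shifts an interval
by one step, and so exchanges just one element.

In (c), the set $R=F(a)\cap F(b')$ has $2k-2$ elements. A $2k$-set that omits
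only one element of $F(a)$ and only one of $F(b')$ must contain $R$, since
otherwise it would have at least $(2k-3)+4$ elements. Hence both intersections
contain $R$, and they are different by~(a).
\end{proof}

We write the elements of $\Lambda_{k+1}$ as $(c,t)$ with $c\in\Lambda_k$ and
$t\ge c_k$, and put $\hat c=(c,c_k)$.

\begin{obs}\label{obs.nbrs}
The neighbors of $(c,t)$ in $\Lambda_{k+1}$ are
\begin{enumerate}
\item[(i)] $(c,t+1)$, and $(c,t-1)$ if $t>c_k$;
\item[(ii)] the points $(c',t)$ with $c'\sim c$ and $c'_k\le t$;
\item[(iii)] if $t=c_k$, the points $\hat c'$ with $c'\sim c$ and
$c'_k=c_k\pm1$.
\end{enumerate}
Consequently, $c\mapsto\hat c$ is an isomorphism onto an induced subgraph.
Moreover, if $c\sim c'$ and $t\ge c_k,c'_k$, then
\begin{equation}\label{eq.square}
  (c,t),\quad(c',t),\quad(c',t+1),\quad(c,t+1)
\end{equation}
is an induced $4$-cycle.
\end{obs}

\begin{proof}
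The three types are the cases $p=k+1$, $q\le k$ and $p\le k<q$ of
Lemma~\ref{lem.pairs}(b). The list shows that $\hat c\sim\hat c'$ if and only
if $c\sim c'$. A chord of \eqref{eq.square} would be of type (iii), and then
$c_k$ or $c'_k$ would equal $t+1$.
\end{proof}

\section{Lifting Hamiltonian circuits}\label{sec.lift}

\subsection{Kalai's spheres in coordinates}

An {\bf ideal} is a finite nonempty set $I\subset\Lambda_k$ of nonnegative
vectors such that $a\in I$, $b\in\Lambda_k$ and $0\le b\le a$ imply $b\in I$.
The sets $F(a)$ with $a\in I$ are the facets of the squeezed $(2k-1)$-ball
$B(I)$. For $m\in\{1,2\}$, let $Z$ be a simplex on $m$ new vertices, and put
\[
  S_m(I)=\partial\big(Z*B(I)\big).
\]
The special squeezed $(d-1)$-spheres are precisely the spheres $S_1(I)$ for
$d=2k$, and the spheres $S_2(I)$ for $d=2k+1$. In the second case, $Z$ stands
for the pair $\{1,2\}$ and the other vertices have been renumbered.

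By Lemma~\ref{lem.pairs}(a), the following list contains each facet of
$S_m(I)$ exactly once:
\begin{align*}
  [a,z]&:=(Z\setminus\{z\})\cup F(a) &&\text{for }a\in I,\ z\in Z,\\
  [a,b]&:=Z\cup\big(F(a)\cap F(b)\big)
     &&\text{for }a\in I,\ b\in\Lambda_k\setminus I,\ a\sim b.
\end{align*}
Note that $b$ may have negative entries. The {\bf room} $K(a)$ is the set of
all these facets with first entry~$a$. Let $G_m(I)$ be the graph on the facets
of $S_m(I)$ with the following edges:
\begin{enumerate}
\item[(E1)] any two members of the same room;
\item[(E2)] $[a,z]$ and $[a',z]$, for $a\sim a'$ and $z\in Z$;
\item[(E3)] $[a,b]$ and $[a',b]$, for $a\ne a'$ and $b\notin I$;
\item[(E4)] $[a,b]$ and $[a',b']$, if $a,b,b',a'$ is an induced $4$-cycle;
\item[(E5)] $[(s,\dots,s),(s+1,\dots,s+1)]$ and
$[(0,s,\dots,s),(-1,s,\dots,s)]$, if $k\ge2$ and $s\ge1$.
\end{enumerate}

\begin{obs}\label{obs.sub}
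$G_m(I)$ is a spanning subgraph of the dual graph of $S_m(I)$.
\end{obs}

\begin{proof}
In (E1) and (E3), the two sets are facets of one simplex, namely
$Z\cup F(a)$ and $Z\cup F(b)$ respectively. The case (E2) is clear, and (E4) is
Lemma~\ref{lem.pairs}(c). In (E5), both facets contain the ridge
$Z\cup\{s+3,\dots,s+2k\}$.
\end{proof}

It therefore suffices to prove the following statement.

\begin{thm}\label{thm.graph}
Let $m\in\{1,2\}$ and $k+m\ge3$. Then $G_m(I)$ has a Hamiltonian circuit for
every ideal $I\subset\Lambda_k$.
\end{thm}

\subsection{The structure of the towers}

For the rest of this section, let $k\ge1$ and let $I\subset\Lambda_{k+1}$ be an
ideal. Then $J=\{c\in\Lambda_k:\hat c\in I\}$ is an ideal, and
\[
  I=\{(c,t):c\in J,\ c_k\le t\le h(c)\}
\]
for a function $h$ on $J$. If $c\le c'$ in $J$, then $h(c)\ge h(c')$.

By Observation~\ref{obs.nbrs}, the assignments
\[
  [c,z]\mapsto[\hat c,z],\qquad [c,c']\mapsto[\hat c,\hat c']
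\]
take edges of $G_m(J)$ of types (E1)--(E4) to edges of $G_m(I)$ of the same
type. They visibly do so for (E5) as well. We thus regard $G_m(J)$ as a
subgraph of $G_m(I)$. Its vertices will be called {\bf old}, and all others
{\bf new}.

The {\bf tower} over $c\in J$ is the union of the rooms $K(c,t)$ for
$c_k\le t\le h(c)$. Its old vertices lie in the lowest room $K(\hat c)$. The
highest room contains a new vertex, the {\bf roof}
\[
  r(c)=\big[(c,h(c)),\,(c,h(c)+1)\big].
\]
Two vertices in the lowest room over $c=0$ need separate attention:
\[
  x=\big[\hat 0,\,(-1,\dots,-1,0)\big]\qquad\text{and}\qquad
  y=\big[\hat 0,\,(-1,\dots,-1,-1)\big].
\]

\begin{lem}\label{lem.rooms}
Let $c\in J$.
\begin{enumerate}
\item[(a)] The only new vertices in $K(\hat c)$ are $r(c)$ if $h(c)=c_k$, and
$x$ if $c=0$.
\item[(b)] For $c_k\le t<h(c)$, there is an injection $v\mapsto v^+$ from
$K(c,t)\setminus\{y\}$ to $K(c,t+1)$ such that $v$ is adjacent to its
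{\bf successor} $v^+$. The roof is not a successor. Neither is a vertex
$[(c,t+1),(c',t+1)]$ for which $(c',t)\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
We go through the neighbors of $(c,t)$ outside $I$, using
Observation~\ref{obs.nbrs}. Type (i) contributes only the roof. Types (ii) and
(iii) contribute vertices that belong to some $c'\sim c$. For $t>c_k$, only
type (ii) occurs. For $t=c_k$, there are three cases.
\begin{itemize}
\item If $c'_k=c_k$, we get at most the old vertex $[\hat c,\hat c']$, of type
(ii).
\item If $c'_k=c_k+1$, we get at most the old vertex $[\hat c,\hat c']$, of
type (iii).
\item If $c'_k=c_k-1$, then both $(c',c_k)$ and $\hat c'$ lie below $\hat c$.
They can be outside $I$ only if $c'$ has a negative entry. By
Lemma~\ref{lem.pairs}(b), all entries in which $c'$ differs from $c$ equal
$c_k-1$. Hence $c=0$ and $c'=(-1,\dots,-1)$, and we get the new vertex $x$ of
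type (ii) and the old vertex $y$ of type (iii).
\end{itemize}
This proves (a). For (b), set
\begin{align*}
  [(c,t),z]^+&=[(c,t+1),z],\\
  [(c,t),(c',t)]^+&=[(c,t+1),(c',t+1)],\\
  [\hat c,\hat c']^+&=[(c,c_k+1),\hat c']\qquad\text{if }c'_k=c_k+1.
\end{align*}
In the second line, $(c',t)\notin I$ implies $(c',t+1)\notin I$, so the right
side is a vertex. The three lines give edges of types (E2), (E4) and (E3),
where we use \eqref{eq.square} for the second. Each successor belongs to the
same $z$ or $c'$ as its predecessor, and each $z$ or $c'$ occurs at most once in
$K(c,t)\setminus\{y\}$. So the map is injective, and it misses the roof.
Finally, if $(c',t)\in I$, then also $\hat c'\in I$, and no vertex of $K(c,t)$
belongs to $c'$.
\end{proof}

Neighboring towers are joined near the top of the lower one.

\begin{lem}\label{lem.bridge}
Let $c\sim c'$ in $J$, with $c\le c'$. Then the tower over $c$ contains a new
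vertex $w(c,c')\ne x$ that is adjacent to $r(c')$ and is not a successor.
\end{lem}

\begin{proof}
Put $t=h(c')$, so that $c_k\le c'_k\le t\le h(c)$. If $h(c)=t$, take
$w(c,c')=r(c)$. By \eqref{eq.square}, the two roofs form an edge of type (E4).
If $h(c)>t$, take $w(c,c')=[(c,t+1),(c',t+1)]$, which forms an edge of type
(E3) with $r(c')$. In both cases Lemma~\ref{lem.rooms}(b) applies.
\end{proof}

\subsection{An overview of the lifting construction}

Fix one vertex $z\in Z$, and write $u(c)=[\hat c,z]$ for $c\in J$. Given a
Hamiltonian circuit $H$ of $G_m(J)$, we will proceed as follows.
\begin{enumerate}
\item Select edges of $H$ of two kinds. An edge from $u(c)$ to another vertex
of the same room {\bf serves}~$c$, and an edge $u(c)u(c')$ serves both $c$ and
$c'$. Each $c\in J$ is to be served by exactly one selected edge.
\item Replace each selected edge of the first kind by a path that climbs the
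tower over $c$ and comes back down inside it.
\item Replace each selected edge of the second kind by a path that climbs one
tower, crosses over by Lemma~\ref{lem.bridge}, and descends the other.
\end{enumerate}

\subsection{How to lift a circuit}

All the paths that we need come from one lemma.

\begin{lem}\label{lem.tower}
Let $L_0,\dots,L_n$ be disjoint cliques in a graph. For $i<n$, let
$v\mapsto v^+$ be an injection $L_i\to L_{i+1}$ such that $v$ is adjacent to
$v^+$. Let $u\in L_0$, and let $w\ne u$ be a vertex of
$L=L_0\cup\dots\cup L_n$ that is not of the form $v^+$. Then there is a path
from $u$ to $w$ with vertex set~$L$.
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=0$ is clear, so let $n\ge1$.

Suppose that $w\notin L_0$. Starting at $u$, run through $L_0$ in any order,
and let $v$ be the last vertex. Then $v^+\ne w$, and we continue from $v^+$ to
$w$ by induction.

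Suppose that $w\in L_0$. Starting at $u$, run through $L_0\setminus\{w\}$, and
let $v$ be the last vertex. Now $v^+$ and $w^+$ are different vertices of
$L_1$. The induction hypothesis for $L_1,\dots,L_n$ joins them by a path
through all of $L\setminus L_0$. We follow it and then step down to~$w$.
\end{proof}

\begin{lem}\label{lem.splice}
\begin{enumerate}
\item[(a)] Let $c\in J$, and let $v\ne u(c)$ be an old vertex of $K(\hat c)$.
There is a path from $u(c)$ to $v$ whose inner vertices are exactly the new
vertices of the tower over $c$.
\item[(b)] Let $c\sim c'$ in $J$. There is a path from $u(c)$ to $u(c')$ whose
inner vertices are exactly the new vertices of the towers over $c$ and $c'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N(c)$ be the set of new vertices of $K(\hat c)$. In each use of
Lemma~\ref{lem.tower} below, $L_0$ is a subset of the lowest room of a tower
that avoids $y$, and $L_1,L_2,\dots$ are all the higher rooms. The injections
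are those of Lemma~\ref{lem.rooms}(b).

(a) If $c\ne0$, take $L_0=N(c)\cup\{u(c),v\}$ and join $u(c)$ to $v$. If $c=0$,
take $L_0=N(0)\cup\{u(0)\}$, join $u(0)$ to $x$, and append the edge $xv$.

(b) We may assume that $c\le c'$, so that $c'\ne0$. If $c\ne0$, take
$L_0=N(c)\cup\{u(c)\}$ and join $u(c)$ to $w(c,c')$. If $c=0$, first step from
$u(0)$ to $x$, then take $L_0=N(0)$ and join $x$ to $w(c,c')$. Now cross to
$r(c')$. With $L_0=N(c')\cup\{u(c')\}$, Lemma~\ref{lem.tower} gives a path from
$u(c')$ to $r(c')$, which we traverse backwards.
\end{proof}

\begin{prop}\label{prop.lift}
If $G_m(J)$ has a Hamiltonian circuit, then so does $G_m(I)$.
\end{prop}

\begin{proof}
Orient a Hamiltonian circuit $H$ of $G_m(J)$. The vertices $u(c)$ do not
exhaust $H$, because $y$ is not among them. So they form maximal runs
$u(c^1),\dots,u(c^\ell)$ along $H$. In each run, select the edges
\[
  u(c^1)u(c^2),\quad u(c^3)u(c^4),\quad\dots .
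\]
If $\ell$ is odd, also select the edge from $u(c^\ell)$ to the next vertex $v$
of $H$. Every edge at $u(c^\ell)$ has type (E1) or (E2), and an edge of type
(E2) would prolong the run. Therefore $v$ lies in the same room as
$u(c^\ell)$.

Each $c\in J$ is now served by exactly one selected edge. Replace the selected
edges by the paths of Lemma~\ref{lem.splice}. The inner vertices of these paths
partition the set of new vertices, so the result is a Hamiltonian circuit of
$G_m(I)$.
\end{proof}

\section{Starting the induction}\label{sec.start}

It remains to treat the spheres of dimension two and three. We cannot simply
quote \cite{HL,Pf}, because we need circuits that stay inside the subgraph
$G_m(I)$.

\begin{proof}[Proof of Theorem \ref{thm.graph}]
By Proposition~\ref{prop.lift}, it suffices to consider $(m,k)=(2,1)$ and
$(m,k)=(1,2)$.

If $(m,k)=(2,1)$, then $I=\{0,\dots,s\}$ and $Z=\{z,z'\}$, and
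\[
  [0,-1],\ [0,z],\ \dots,\ [s,z],\ [s,s+1],\ [s,z'],\ \dots,\ [0,z']
\]
is a Hamiltonian circuit.

Now let $m=1$ and $I\subset\Lambda_2$. We use the notation of
Section~\ref{sec.lift}, with $J=\{0,\dots,s\}$. In the tower over $0$, put
\[
  p_t=[(0,t),z]\qquad\text{and}\qquad q_t=[(0,t),(-1,t)].
\]
Thus $q_0=x$, and for $t<h(0)$ we have $p_t^+=p_{t+1}$ and $q_t^+=q_{t+1}$.
Suppose that $s\ge1$. Since $(s,s)\in I$, we have $h(0)\ge s$, and
$(1,t)\in I$ for $1\le t\le s$. Hence
\[
  K(0,0)=\{p_0,x,y\},\qquad K(0,t)=\{p_t,q_t\}\quad\text{for }1\le t<s.
\]
Moreover, both $p_0$ and $p_1$ are joined to $u(1)=[(1,1),z]$ by edges of
type~(E2).

\medskip\noindent{\em The case $s=0$.} The graph $G_1(J)$ is a triangle, and
Proposition~\ref{prop.lift} applies.

\medskip\noindent{\em The case $s=1$.} Start with $p_0,y,x,q_1$. By
Lemma~\ref{lem.tower}, continue through all rooms $K(0,t)$ with $t\ge1$, ending
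at $w(0,1)$. Cross to $r(1)$. By Lemma~\ref{lem.tower} again, run through the
whole tower over $1$, ending at $u(1)$. Then return to $p_0$.

\medskip\noindent{\em The case $s\ge2$.} Put $e=[(s,s),(s+1,s+1)]$. The path
$u(1),\dots,u(s),e$ consists of all old vertices over $1,\dots,s$. Select its
edges $u(1)u(2),\ u(3)u(4),\dots$, and also $u(s)e$ if $s$ is odd. By
Lemma~\ref{lem.splice}, we obtain a path from $u(1)$ to $e$ whose vertex set is
the union of the towers over $1,\dots,s$.

From $e$, go to $q_s$ along the edge of type (E5). By Lemma~\ref{lem.tower},
run through all rooms $K(0,t)$ with $t\ge s$, ending at $p_s$. Descend through
the rooms with $s>t\ge2$, if there are any, in the zigzag
\[
  p_{s-1},\ q_{s-1},\ q_{s-2},\ p_{s-2},\ \dots .
\]
The next step down leads to $p_1$ or to $q_1$. Accordingly, close the circuit
by
\[
  p_1,\ q_1,\ x,\ y,\ p_0,\ u(1)\qquad\text{or}\qquad
  q_1,\ x,\ y,\ p_0,\ p_1,\ u(1).
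\]
This proves Theorem~\ref{thm.graph}, and by Observation~\ref{obs.sub} also
Theorem~\ref{thm.main}.
\end{proof}

\begin{rem}\label{rem.limit}
A general squeezed sphere of even dimension is $\partial B(I)$ itself, which
corresponds to $Z=\emptyset$. Then the facets $[a,z]$ are missing and rooms can
be empty, so a tower need not be connected to its base. We do not know whether
all of these spheres are dual Hamiltonian.
\end{rem}

\end{document}
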